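\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,float,tikz,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}

\title[Flexible tight polyhedral surfaces]{A counterexample to a conjecture of Kalai on tight polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C25, 52B70; 53C42}
\keywords{Tight surface, two-piece property, flexible polyhedron, saddle surface}

\begin{document}

\begin{abstract}
We construct embedded tight polyhedral surfaces of every positive genus in $\R^3$ that can be deformed continuously without changing the shape of any face. This disproves a conjecture of Kalai. The surfaces remain embedded and tight, their convex hull is any prescribed polytope, and the deformation can have any number of parameters. The moving part is a thin handle, assembled from flexible spheres that have only four locally extreme vertices each.
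\end{abstract}

\maketitle

\section{Introduction}

A polyhedral surface is a finite triangulation of a closed connected surface, together with a map into $\R^3$ that is affine on each face. It is tight if its part in every open half-space is connected or empty. A flex is a continuous motion of the vertices that preserves all edge lengths, and the surface is rigid if every flex is induced by isometries of $\R^3$. Kalai \cite{Kalai} conjectured that every embedded tight polyhedral surface in $\R^3$ is rigid; see also the survey of Banchoff and K\"uhnel \cite[Section 1.6]{BK}. We show that the conjecture fails in every positive genus.

\begin{theorem}\label{thm:main}
Let $g,d\geq1$ be integers, and let $K\subset\R^3$ be a three-dimensional convex polytope. There is an embedded polyhedral surface of genus $g$ with a $d$-parameter flex, all of whose members are embedded, are tight, and have convex hull $K$.
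\end{theorem}

By a $d$-parameter flex we mean a real analytic family of realizations of one triangulation, parametrized by an open ball in $\R^d$, such that the edge lengths are constant and no isometry of $\R^3$ carries one member to another vertex by vertex. The restriction on the genus is necessary. A tight sphere is convex, and Connelly \cite{Con80}, extending Cauchy's theorem, proved that a convex polyhedral surface is rigid however it is triangulated.

Tightness is the usual substitute for convexity in positive genus, and its relation to rigidity goes back to Alexandrov \cite{Alexandrov}, who proved that isometric analytic tight surfaces are congruent. Nirenberg \cite{Nirenberg} obtained a smooth version under additional hypotheses. Uniqueness up to congruence fails for polyhedra, by Banchoff's isometric noncongruent tight tori \cite{Banchoff}. Ghomi, Qiu, Raffaelli, and Zhang \cite{GQRZ} recently showed that it also fails for smooth surfaces. They construct uncountably many noncongruent tight embeddings of one metric, and leave open whether their surfaces admit a continuous isometric deformation. Kalai's conjecture concerns continuous deformations, and neither construction decides it.

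The moving part of our surface is an annulus of nonpositive curvature with fixed convex boundary curves. It is the polyhedral counterpart of the negatively curved annuli that occur in Nirenberg's work.

\begin{corollary}\label{cor:annulus}
For every $d\geq1$ there is an embedded polyhedral annulus, bounded by convex quadrilaterals in two parallel planes, that has angle sum at least $2\pi$ at each interior vertex and admits a $d$-parameter flex fixing its boundary.
\end{corollary}

Flexible polyhedral surfaces are exceptional: generic realizations are rigid, by Gluck \cite{Gluck} for spheres and by Fogelsanger \cite{Fogelsanger} in general. Bricard's flexible octahedra \cite{Bricard} have self-intersections. The first embedded flexible sphere is due to Connelly \cite{Con77}, and Steffen found one with nine vertices; see \cite{Con79}. Embedded flexible surfaces of positive genus appear in the work of Shtogrin \cite{Shtogrin} and of He and Guest \cite{HG}. These constructions are designed to avoid self-intersections. Tightness requires in addition that no height function have a local maximum below its global one, which excludes both bumps and dents in the interior of the convex hull.

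Our main step is a flexible sphere with twelve vertices, only four of which are locally extreme. These four are the endpoints of two disjoint edges. The mechanism is classical. A Bricard octahedron with two adjacent faces removed is Connelly's crinkle, and we place two crinkles on a common hinge, as in Steffen's polyhedron \cite{Con77,Con79}. What is new is the position of the vertices. We arrange affine copies of this position in a chain, so that the four exceptional vertices of each copy cease to be locally extreme. Compressing the chain towards a line then allows all the metric conditions for flexibility to be met by a small perturbation. A chain of $k$ copies has $k$ degrees of freedom, and fixing both ends costs at most six, as for a closed chain of hinges. Finally, the chain is inserted as a handle between two faces, following the standard way of adding handles to tight surfaces \cite{Kuiper,BK}.

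We write $(x,y,z)$ for the coordinates of $\R^3$ and $O$ for the origin. A vertex is \emph{locally extreme} if some linear function has a strict local maximum there. The \emph{edge cone} at a vertex $P$ is the convex cone generated by the vectors $Q-P$, where $Q$ is a neighbor of $P$. We call $P$ \emph{surrounded} if this cone is $\R^3$, or equivalently if $P$ is interior to the convex hull of its neighbors. A surrounded vertex is not locally extreme. A realization of a finite simplicial complex is embedded exactly when disjoint simplices have disjoint images. Hence being embedded and being surrounded are preserved both by affine automorphisms and by small displacements of the vertices.

\section{Construction of the flexible sphere}

We begin with a model that has the required affine properties. Its edge lengths will be adjusted afterwards. A prime denotes the image under the half-turn $(x,y,z)\mapsto(-x,y,-z)$, and we write $B=A'$. The twelve vertices are listed in Table \ref{tab:vertices}.

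\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c||c|c}
vertex & position & vertex & position\\ \hline
$A$ & $(-6,0,0)$ & $B$ & $(6,0,0)$\\
$X$ & $(-2,1,1)$ & $X'$ & $(2,1,-1)$\\
$Z$ & $(2,4,6)$ & $Z'$ & $(-2,4,-6)$\\
$V$ & $(3,6,9)$ & $V'$ & $(-3,6,-9)$\\
$N$ & $(-2,19,29)$ & $N'$ & $(2,19,-29)$\\
$W$ & $(-10,-8,-12)$ & $W'$ & $(10,-8,12)$
\end{tabular}
\caption{The vertices of the model sphere $\Sigma$.}
\label{tab:vertices}
\end{table}

Take the suspension, with poles $A$ and $B$, of the closed octagon
\[
N,\ Z,\ X,\ X',\ Z',\ N',\ V',\ V.
\]
Replace the two faces $ANZ$ and $AZX$ by the four faces
\[
WAN,\qquad WNZ,\qquad WZX,\qquad WXA,
\]
so that the edge $AZ$ disappears. Make the symmetric replacement of $BN'Z'$ and $BZ'X'$, using $W'$. The result is a triangulated sphere $\Sigma$ with twenty faces, invariant under the half-turn.

The function $2z-3y$ vanishes at $A,B,V,W,Z$ and takes the values $1$ and $-1$ at $N$ and $X$. Figure \ref{fig:plane} shows its zero plane. The edge $WZ$ crosses the $x$-axis at
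\[
M=\tfrac13(W+2Z)=(-2,0,0).
\]

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=0.36cm,y=0.27cm,font=\small]
\draw[densely dashed] (-6,0)--(6,0);
\draw[dotted] (-2,-8)--(-2,7);
\draw[thick] (-6,0)--(-10,-8)--(2,4)--(6,0)--(3,6)--cycle;
\foreach \px/\py in {-6/0,6/0,-10/-8,2/4,3/6,-2/0}
  {\fill (\px,\py) circle[radius=1.2pt];}
\node[left] at (-6,0) {$A$};
\node[right] at (6,0) {$B$};
\node[left] at (-10,-8) {$W$};
\node[below,inner sep=6pt] at (2,4) {$Z$};
\node[above] at (3,6) {$V$};
\node[below right] at (-2,0) {$M$};
\node[right] at (-2,-7) {$x=-2$};
\end{tikzpicture}
\caption{The edges of $\Sigma$ in the plane $2z=3y$, drawn in the coordinates $(x,y)$. The vertices $N$ and $X$ lie on opposite sides of this plane, both with $x=-2$. The dashed segment $AB$ is not an edge; it will be the axis of the motion.}
\label{fig:plane}
\end{figure}

\begin{proposition}\label{prop:model}
The sphere $\Sigma$ has the following properties.
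\begin{enumerate}
\item[(i)] Every vertex other than $W,N,N',W'$ is surrounded. The convex hull of $\Sigma$ is the tetrahedron $T=WNN'W'$, and $A,B,O$ are interior to $T$.
\item[(ii)] The vector $A-W$ is interior to the edge cone at $W$, and $O-N$ is interior to the edge cone at $N$.
\item[(iii)] The sphere $\Sigma$ is embedded.
\end{enumerate}
\end{proposition}

\begin{proof}
The line $NX$ meets the plane $2z=3y$ at $(-2,10,15)$. None of $A,B,V,Z$ lies on the line through this point and $W$. Hence each of them forms a nondegenerate tetrahedron with $W,N,X$. The tetrahedra $ABZX'$, $ABNV'$, and $ABNX$ are also nondegenerate, because in each case the last two vertices have linearly independent projections to the $yz$-plane. From the table,
\begin{equation}\label{eq:barycentric}
\begin{aligned}
61A&=33W+12N+12X+4V,&\qquad 15X&=8A+B+3Z+3X',\\
28Z&=W+6N+6X+15B,& 115V&=4A+74B+36N+V'.
\end{aligned}
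\end{equation}
Each identity places a vertex in the interior of a tetrahedron spanned by four of its neighbors. Together with the half-turn, this gives eight surrounded vertices. They are interior to the convex hull, which is therefore spanned by the other four. Since $O$ is the midpoint of $AB$, this proves (i).

The first assertion of (ii) follows from
\[
15(A-W)=(Z-W)+3(N-W)+3(X-W).
\]
For the second, the neighbors $A,B,V,W$ of $N$ lie in a plane that misses $N$. In this plane $V$ and $W$ are on opposite sides of the line $AB$, so $O$ is in the relative interior of the convex hull of these four points.

To prove (iii), subdivide the edges $WZ$ and $W'Z'$ at $M$ and $M'=(2,0,0)$. The resulting twenty-four faces form the suspensions of six paths, with poles as follows:
\[
\begin{array}{c|cccccc}
\text{path}&NVV'N'&NZX&XX'&X'Z'N'&XWN&X'W'N'\\ \hline
\text{poles}&A,B&M,B&A,B&A,M'&A,M&M',B.
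\end{array}
\]
The poles $A,M,M',B$ lie on the $x$-axis in this order. Call an open half-plane bounded by this axis a page. In the projection to the $yz$-plane, the other vertices occur in the clockwise order
\[
N,\quad\{Z,V\},\quad X,\quad X',\quad\{Z',V'\},\quad N',\quad W,\quad W',
\]
where braces indicate a common page. Along each of the first five paths, consecutive projected vertices have negative determinant; the sixth path is symmetric to the fifth. Thus each path misses the axis and meets each page at most once. In particular, only the four poles are mapped to the axis, and it suffices to prove injectivity in each page. There the surface consists of the segments that join the points of the paths to their poles, with the poles omitted.

The suspension of $XWN$ lies in $\{x\leq-2\}$, and that of $X'W'N'$ lies in $\{x\geq2\}$, so they are disjoint. The remaining paths make up
\[
\Gamma_0=NVV'N'\qquad\text{and}\qquad\Gamma=NZXX'Z'N',
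\]
which meet the same pages. Fix such a page, and let $Y_0\in\Gamma_0$ and $Y\in\Gamma$ lie in it. We have
\[
6Z=A+B+4V,\qquad 36X=22A+8B+5V+V',
\]
and the symmetric identities. By interpolation, every point of $\Gamma$ other than $N,N'$ is a convex combination, with positive weights, of $A$, $B$, and a point of $\Gamma_0$. That point is necessarily in the same page. Hence either $Y=Y_0\in\{N,N'\}$, or $Y$ is in the open triangle $ABY_0$. In the latter case the segments issuing from $Y$ lie in this open triangle and miss those issuing from $Y_0$.

Suppose that the page also meets $XWN$, at a point $Y_1$. Then either $Y_1=Y\in\{N,X\}$, or $Y_1$ is on the edge $XW$ and $Y$ is a point of $XX'Z'N'$ other than $X$. In the second case, consider
\[
\alpha=-x+11y-7z-6,\qquad\beta=x+15y-11z-2.
\]
Their values are
\[
\begin{array}{c|rrrrrrr}
&X&W&A&M'&X'&Z'&N'\\ \hline
\alpha&0&0&0&-8&10&82&404\\
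\beta&0&0&-8&0&26&122&604.
\end{array}
\]
Write $Y_1=aA+bM'+cY$ with $a+b+c=1$. Since $Y_1$ and $Y$ are in the same page, $c>0$. Both functions vanish at $Y_1$, so
\[
8b=c\,\alpha(Y)>0,\qquad 8a=c\,\beta(Y)>0.
\]
Thus $Y_1$, and with it the segments from $Y_1$ to $A$ and $M$, lie in the open triangle $AM'Y$. The segments issuing from $Y$ end at $A$, $M'$, or $B$, and so miss this open triangle. Those issuing from $Y_0$ miss it because it is contained in the open triangle $ABY_0$. The half-turn gives the same conclusion for $X'W'N'$.

Finally, distinct segments issuing from the same point end at distinct poles, and meet only at that point. This accounts for all pairs of segments in a page.
\end{proof}

The next lemma describes the motion of two plane-symmetric Bricard crinkles with a common hinge. In it, and whenever vertices have been displaced, primes are only labels.

\begin{lemma}\label{lem:flex}
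Consider a realization of the triangulation of $\Sigma$ in which the tetrahedra $ANXW$, $BN'X'W'$, and $ABNX$ are nondegenerate. Suppose that there are orthogonal reflections $\sigma,\sigma'$ in planes, with $B\neq W$ and $A\neq W'$, such that
\begin{equation}\label{eq:mirrors}
\begin{aligned}
\sigma&:(N,X,B,A)\longmapsto(N,X,W,Z),\\
\sigma'&:(N',X',A,B)\longmapsto(N',X',W',Z').
\end{aligned}
\end{equation}
Then the realization has a real analytic flex, defined for $t$ near $0$, along which $|N-X|$ has nonzero derivative.
\end{lemma}

\begin{proof}
Keep $A,B,N,N',V,V'$ fixed, and rotate $X$ and $X'$ together about the line $AB$ through the angle $t$. This preserves the length of every edge joining two of these eight vertices. Since $ANXW$ is nondegenerate, the implicit function theorem gives an analytic curve $W(t)$, with $W(0)=W$, whose distances from $A$, $N$, and $X(t)$ are constant.

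By \eqref{eq:mirrors}, each of $N$ and $X(t)$ is equidistant from $B$ and $W(t)$. The reflection $\sigma_t$ that interchanges $B$ and $W(t)$ therefore fixes both. Put $Z(t)=\sigma_t(A)$. Then $Z(0)=Z$, and the four edges at this vertex have the constant lengths
\[
\begin{aligned}
|Z(t)-N|&=|A-N|,&\qquad |Z(t)-X(t)|&=|A-X(t)|,\\
|Z(t)-W(t)|&=|A-B|,& |Z(t)-B|&=|A-W(t)|.
\end{aligned}
\]
Define $W'(t)$ and $Z'(t)$ in the same way. All edge lengths are now constant. The velocity of $X(t)$ is nonzero and normal to the plane $ABX(t)$, which misses $N$ for small $t$. This gives the last assertion.
\end{proof}

In the model, \eqref{eq:mirrors} holds only for oblique reflections, in the planes $x=-2$ and $x=2$. Since these planes are parallel, one linear map makes both reflections nearly orthogonal. Put
\[
D_\varepsilon(x,y,z)=(x,\varepsilon y,\varepsilon z).
\]

\begin{lemma}\label{lem:compress}
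Let $\varphi$ be an affine automorphism of $\R^3$ such that $x\circ\varphi-x$ is constant. There are realizations $\Sigma^\varepsilon$, converging to $\varphi(\Sigma)$ as $\varepsilon\to0$, such that $D_\varepsilon(\Sigma^\varepsilon)$ satisfies the hypotheses of Lemma \ref{lem:flex} for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Denote the vertices of $\varphi(\Sigma)$ by the same letters as before. Put $m=(B+W)/2$ and $\langle u,v\rangle_\varepsilon=\langle D_\varepsilon u,D_\varepsilon v\rangle$, and define
\[
\rho_\varepsilon(P)=P-2\,\frac{\langle P-m,B-W\rangle_\varepsilon}{\langle B-W,B-W\rangle_\varepsilon}\,(B-W).
\]
For $\varepsilon>0$, the map $D_\varepsilon\rho_\varepsilon D_\varepsilon^{-1}$ is the orthogonal reflection that interchanges $D_\varepsilon B$ and $D_\varepsilon W$. Since $x(B)-x(W)=16$, the maps $\rho_\varepsilon$ converge as $\varepsilon\to0$ to
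\[
\rho_0(P)=P-\tfrac18\bigl(x(P)-x(m)\bigr)(B-W).
\]
We have $x(N)=x(X)=x(m)$ and $x(A)=x(m)-4$. Thus $\rho_0$ fixes $N$ and $X$, and
\[
\rho_0(A)=A+\tfrac12(B-W)=Z.
\]
Replace $N$, $X$, and $Z$ by
\[
\tfrac12\bigl(N+\rho_\varepsilon(N)\bigr),\qquad\tfrac12\bigl(X+\rho_\varepsilon(X)\bigr),\qquad\rho_\varepsilon(A).
\]
These points converge to the original ones, and the first two are fixed by $\rho_\varepsilon$. Adjust $N',X',Z'$ in the same way, using the reflection that interchanges $A$ and $W'$. Neither adjustment moves $A,B,W,W'$, so both lines of \eqref{eq:mirrors} hold after applying $D_\varepsilon$. The three tetrahedra in Lemma \ref{lem:flex} are nondegenerate in $\Sigma$, by the proof of Proposition \ref{prop:model}, and hence also for small $\varepsilon$.
\end{proof}

\section{Construction of the handle}

Consecutive spheres in our chain will touch along an edge, so we first explain how to join them. Let $S_1,S_2$ be embedded polyhedral spheres whose intersection is a common edge $PQ$. The four faces at $PQ$ span four distinct half-planes, which divide space into four wedges. At least two of the wedges are bounded by one half-plane from each sphere, and at least one of these has angle less than $\pi$. We call the faces $PQR_1\subset S_1$ and $PQR_2\subset S_2$ bounding such a wedge a \emph{facing pair}. Being a facing pair is preserved by small displacements of the vertices.

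For a facing pair and $0<\delta<1$, put
\begin{equation}\label{eq:weld}
U_i=(1-\delta)\frac{P+Q}{2}+\delta R_i,\qquad i=1,2.
\end{equation}
To \emph{weld} the spheres, replace each face $PQR_i$ by $PU_iR_i$ and $QU_iR_i$, and add the faces $PU_1U_2$ and $QU_1U_2$.

\begin{lemma}\label{lem:weld}
For sufficiently small $\delta$, welding gives an embedded sphere that contains every edge of $S_1$ and $S_2$. The vertices $U_1,U_2$ are not locally extreme.
\end{lemma}

\begin{proof}
Removing the open triangle $PQU_i$ from $S_i$ leaves a disk that contains all the old edges. The two disks share the boundary arc $PQ$. Their union is a disk with boundary $PU_1QU_2$, and the two added faces close it to a sphere.

The tetrahedron $\Delta=PQU_1U_2$ lies in the closed wedge of the facing pair, so it meets the four old faces at $PQ$ only in the triangles $PQU_i$. As $\delta\to0$, it shrinks to $PQ$ and eventually misses every face disjoint from that edge. A face containing $P$ but not $Q$ spans a closed cone at $P$ that does not contain $Q-P$. All directions from $P$ into $\Delta$ converge to that of $Q-P$, so this face meets $\Delta$ only at $P$ for small $\delta$. The same holds at $Q$. The welded sphere is therefore embedded. Finally, $U_i$ lies in the convex hull of its neighbors $P,Q,R_i$.
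\end{proof}

\begin{proposition}\label{prop:handle}
Let $S$ be an embedded polyhedral surface, and let $I$ be a segment that meets $S$ exactly at its endpoints, each of which is interior to a face. For every $d\geq1$ there are convex quadrilaterals $E_0,E_1$ in the interiors of these two faces and a $d$-parameter flex $H_s$ of embedded polyhedral annuli such that
\begin{enumerate}
\item[(i)] the boundary is fixed, and $H_s\cap S=\partial H_s=\partial E_0\cup\partial E_1$;
\item[(ii)] no interior vertex of $H_s$ is locally extreme.
\end{enumerate}
\end{proposition}

Put $k=d+6$. After a similarity, we may assume that $I$ joins $(15,0,0)$ to $(30k+15,0,0)$. The planes $\Pi_0,\Pi_1$ of the two faces are transverse to $I$, since the interior of $I$ misses $S$. Let $G$ be the intersection of the closed half-spaces bounded by these planes and containing $I$. The rest of this section proves the proposition.

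\subsection{The affine chain}

The lines $WA$ and $NO$ are skew, since $W,A,O$ span the plane $2z=3y$ and $N$ is not in it. By symmetry, so are the lines $W'B$ and $N'O$. Define an affine automorphism $h$ by
\[
\begin{aligned}
h(W)&=(20,-28,42),&\qquad h(A)&=(24,-36,54),\\
h(N)&=(28,266,-406),& h(O)&=(30,285,-435).
\end{aligned}
\]
The values are chosen so that each of the quadruples
\begin{equation}\label{eq:lines}
B,\ W',\ h(W),\ h(A)\qquad\text{and}\qquad O,\ N',\ h(N),\ h(O)
\end{equation}
lies on a line, in the order shown. Moreover, $x\circ h=x+30$, because this holds at four affinely independent points. Let $C$ be the tetrahedron with vertices $W',N',h(W),h(N)$. It is nondegenerate, since the two lines are skew. Put $\Sigma_j=h^j(\Sigma)$ and $C_j=h^j(C)$. The \emph{chain} is the union of the spheres
\begin{equation}\label{eq:chain}
\partial C_0,\ \Sigma_1,\ \partial C_1,\ \ldots,\ \Sigma_k,\ \partial C_k.
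\end{equation}

Consecutive spheres meet exactly in a common edge. Indeed, choose an affine function that is nonnegative on $T$ and whose zeros in $T$ form the edge $W'N'$. It is positive at $B$ and $O$, so by \eqref{eq:lines} it is negative at $h(W)$ and $h(N)$. Hence $C\cap T$ is the edge $W'N'$. In the same way, $C\cap h(T)$ is the edge $h(W)h(N)$. Powers of $h$ give the assertion for all consecutive pairs.

The function $x$ maps $\Sigma_j$ onto $[30j-10,30j+10]$ and $C_j$ onto $[30j+2,30j+28]$. Nonconsecutive spheres in \eqref{eq:chain} are therefore disjoint, and the chain is an embedded simplicial complex.

Every vertex of every $\Sigma_j$ is surrounded in the chain. For eight of the twelve vertices this is Proposition \ref{prop:model}(i). At each of the other four, Proposition \ref{prop:model}(ii) and the half-turn give a vector interior to the edge cone of $\Sigma_j$. By \eqref{eq:lines}, the adjacent tetrahedron has an edge in the opposite direction. A convex cone that contains a vector in its interior, and also contains its negative, is all of $\R^3$.

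\subsection{The metric conditions}

Apply Lemma \ref{lem:compress} to each $\Sigma_j$, with the same $\varepsilon$, and let the shared vertices of the tetrahedra $C_j$ follow. For small $\varepsilon$, the chain remains embedded and the vertices of each $\Sigma_j$ remain surrounded. Now apply $D_\varepsilon$, which preserves both properties. We keep the names $\Sigma_j$ and $C_j$ for the resulting pieces. Each $\Sigma_j$ now has the flex of Lemma \ref{lem:flex}.

As $\varepsilon\to0$, all vertices converge to points of the $x$-axis. The two unshared vertices of $C_0$ have limits $x=2,10$, and those of $C_k$ have limits $x=30k+20,30k+28$. All other vertices have limits in the interior of $I$. Thus, for small $\varepsilon$, the plane $\Pi_0$ strictly separates the unshared vertices of $C_0$ from all other vertices, and $\Pi_1$ does the same for $C_k$. The sections
\[
E_0=C_0\cap\Pi_0,\qquad E_1=C_k\cap\Pi_1
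\]
are convex quadrilaterals that shrink to the endpoints of $I$. The part of the chain in $G$ approaches $I$, while all faces of $S$ except the two given ones are at positive distance from $I$.

We can therefore fix $\varepsilon$ so that $E_0,E_1$ are interior to the given faces, and the part of the chain in $G$ meets $S$ exactly in $\partial E_0\cup\partial E_1$. These properties, with the sections taken anew, persist under small displacements of the vertices of the chain.

\subsection{The closing condition}

Choose a facing pair at each of the $2k$ common edges. For $t=(t_1,\ldots,t_k)$ near $0$, move the chain as follows. Keep $C_0$ fixed. Once $C_{j-1}$ has been placed, flex $\Sigma_j$ by $t_j$, and position it so that its chosen face next to $C_{j-1}$ undergoes the same rigid motion as $C_{j-1}$. Then give $C_j$ the rigid motion of the other chosen face of $\Sigma_j$.

A congruence between nondegenerate triangles extends to a unique orientation-preserving isometry. The construction is therefore well defined and real analytic in $t$. It preserves all edge lengths, and the two faces of each facing pair move together. Choose an open cube $\Omega\subset\R^k$ about $0$ on which all properties of the chain obtained so far persist, the chosen pairs remain facing pairs, and the distance $|N-X|$ in $\Sigma_j$ is a strictly monotone function of $t_j$.

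It remains to keep $C_k$ stationary. Its displacement is an analytic map
\[
\Phi:\Omega\to\mathrm{SE}(3)
\]
into the six-dimensional group of orientation-preserving isometries. Choose $t_*\in\Omega$ at which the rank $r$ of $D\Phi$ is maximal. The rank is constant near $t_*$, so by the constant rank theorem the set
\begin{equation}\label{eq:closing}
\{t\in\Omega:\Phi(t)=\Phi(t_*)\}
\end{equation}
is, near $t_*$, an analytic submanifold of dimension $k-r\geq d$. Let $s\mapsto t(s)$ be an analytic embedding of an open ball about $0\in\R^d$ into this submanifold, with $t(0)=t_*$. Along this family both $C_0$ and $C_k$ are stationary. From now on $E_0,E_1$ denote their sections at $t_*$. Since $E_1$ is chosen only at this point, we do not need $0$ to be a regular point of $\Phi$.

\subsection{The annulus}

Replace $C_0$ and $C_k$ by the convex polytopes $C_0\cap G$ and $C_k\cap G$, and triangulate their boundaries without further vertices. This retains the common edges, the half-planes of the faces along them, and the directions of all edges at their endpoints. In particular, the vertices of each $\Sigma_j$ are still surrounded, and the chosen half-planes still determine facing pairs.

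At $s=0$, weld along all the common edges, using these pairs and a small $\delta$. The common edges are pairwise disjoint and interior to $G$. By Lemma \ref{lem:weld}, we obtain an embedded sphere that meets $S$ exactly in $E_0\cup E_1$. For other values of $s$, define the new vertices by \eqref{eq:weld} with the same $\delta$. The edges $U_iP$, $U_iQ$, and $U_iR_i$ have constant length because they lie in a face that moves rigidly. The edge $U_1U_2$ has constant length because the faces of the facing pair move together.

Remove the interiors of $E_0$ and $E_1$ to obtain an annulus $H_s$. After shrinking the parameter ball, every $H_s$ is embedded and satisfies (i). Its interior vertices are the vertices of the spheres $\Sigma_j$, which are surrounded, and the vertices introduced by welding. This gives (ii). Finally, the $k$ distances $|N-X|$ determine $t(s)$ and hence $s$, so different members are not congruent. This completes the proof of Proposition \ref{prop:handle}.\qed

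\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:annulus}}

The following lemma is a form of the standard criterion for tightness of polyhedral surfaces; compare \cite[Section 1.4]{BK}. We include its proof.

\begin{lemma}\label{lem:tight}
Let $S$ be a tight polyhedral surface. Form a polyhedral surface $\widehat S$ by removing the interiors of two disjoint convex polygons, each interior to a face, and attaching a polyhedral annulus $H$ along their boundaries. If no interior vertex of $H$ is locally extreme, then $\widehat S$ is tight and has the same convex hull as $S$.
\end{lemma}

\begin{proof}
Each boundary vertex of $H$ is interior to a segment in the remaining part of its face, taken along a supporting line of the removed polygon. Hence no vertex of $H$ is locally extreme in $\widehat S$.

Call a linear function $\ell$ generic if it is nonconstant on every edge of $S$ and of $\widehat S$. Its local maxima are then strict and occur at vertices. It has only one local maximum on $S$. Indeed, suppose that $P\neq Q$ are local maxima with $\ell(P)\geq\ell(Q)$. For $c$ slightly less than $\ell(Q)$, the set $\{\ell>c\}$ has one component inside the open star of $Q$ and another containing $P$, contrary to tightness.

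A local maximum of $\ell$ on $\widehat S$ lies outside $H$, so it is also a local maximum on $S$. It is therefore unique, and $\ell$ has the same maximum on both surfaces. Since generic functions are dense, the convex hulls agree. From any point of $\widehat S$ we can ascend to the highest vertex of a face containing it, and then along edges to the unique local maximum. Thus the set $\{\ell>c\}$ in $\widehat S$ is connected or empty for every $c$.

Now let $\ell_0$ be any linear function, and let $P,Q$ be points of $\widehat S$ in $\{\ell_0>c\}$. Choose $\eta>0$ with $\ell_0(P),\ell_0(Q)>c+2\eta$, and a generic $\ell$ with $|\ell-\ell_0|<\eta$ on $\widehat S$. The connected set $\{\ell>c+\eta\}$ contains $P$ and $Q$ and is contained in $\{\ell_0>c\}$. Hence $\widehat S$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:annulus}]
Suppose that $S$ is an embedded tight polyhedral surface of genus $g-1$ with convex hull $K$. For $g=1$, take any triangulation of $\partial K$. A generic line through the region bounded by $S$ meets $S$ in finitely many points, all interior to faces. Two consecutive ones bound a segment $I$ as in Proposition \ref{prop:handle}.

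Replace the quadrilaterals $E_0,E_1$ by $H_s$, and triangulate the two perforated faces independently of $s$. This gives a $d$-parameter flex of embedded closed surfaces. Their Euler characteristic is that of $S$ minus two, so their genus is $g$. By Lemma \ref{lem:tight}, they are tight and have convex hull $K$. The theorem follows by induction on $g$.

For the corollary, apply Proposition \ref{prop:handle} to the boundary of a cube, with $I$ joining opposite facets. The directions from an interior vertex into $H_s$ form a closed spherical curve whose length is the angle sum. A closed spherical curve of length less than $2\pi$ lies in an open hemisphere \cite{Horn}. In that case the vertex would be locally extreme, which Proposition \ref{prop:handle}(ii) excludes.
\end{proof}

\begin{remark}
The construction also gives nonorientable examples. If $S$ is only immersed, and $I$ is transverse to its two end faces but may cross other faces, then attaching $H_s$ gives an immersed surface. Lemma \ref{lem:tight} does not use embeddedness. A segment that crosses an embedded tight torus exactly once between its endpoints gives a nonorientable handle, and hence Euler characteristic $-2$. Cervone \cite{Cervone} constructed a tight polyhedral immersion with Euler characteristic $-1$. Adding further handles to these surfaces shows that every closed connected surface with Euler characteristic at most $-2$ has a tight polyhedral immersion in $\R^3$ that is not rigid.
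\end{remark}

\end{document}
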